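\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Barr}{Bar}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\HCE}{\mathrm{CE}_{\mathcal{H}_u}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
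\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}

\title{A short proof of the Hecke spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brantner, Hahn and Knudsen that the Morava $E$-theory of labelled configuration spaces is the abutment of a spectral sequence starting from the Chevalley--Eilenberg homology of a Hecke Lie algebra. Two extra degeneracies reduce the identification of the $\mathrm{E}^2$-page to the case of an ordinary free Lie algebra, which we treat by eliminating one generator at a time. The argument needs no model structures, enveloping algebras, or Poincar\'e--Birkhoff--Witt theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

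The homology of configuration spaces is closely tied to Lie algebras. For a manifold $M$, let $\Conf_k(M)\subset M^k$ be the space of $k$-tuples of distinct points. For a spectrum of labels $X$, put
\[B_k(M;X)=\Sigma^\infty_+\Conf_k(M)\otimes_{h\Sigma_k}X^{\otimes k}.\]
Taking $X$ to be the sphere spectrum gives the unordered configuration spaces of $M$. Taking $M=\mathbb{R}^n$ gives the summands of the free $\mathbb{E}_n$-algebra on $X$.

Rationally, the homology of unordered configuration spaces is computed by a Chevalley--Eilenberg complex \cite{Knu17}. Knudsen \cite{Knu18} lifted this description to stable homotopy theory, expressing $B_k(M;X)$ through the bar construction of a spectral Lie algebra. Brantner \cite{Bra17} determined the operations on the Morava $E$-theory of spectral Lie algebras, and called the resulting structure a \emph{Hecke Lie algebra}. Building on these two results, Brantner, Hahn and Knudsen \cite{BHK} obtained a spectral sequence for the $E$-theory of $B_k(M;X)$ with an explicit $\mathrm{E}^2$-page. In this paper, we give an elementary proof of their theorem.

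\subsection{Statement of results}
Fix an odd prime $p$. Let $E$ be the Morava $E$-theory of a formal group of height $0<h<\infty$ over a perfect field of characteristic $p$, and write $E^\wedge_*(Y)=\pi_*L_{K(h)}(E\otimes Y)$. As in \cite{BHK}, manifolds are of finite type, that is, interiors of compact manifolds with boundary. We write $M^+$ for the one-point compactification, $\Free^{\sL}$ for the free spectral Lie algebra functor, and $\HCE$ for the Hecke Chevalley--Eilenberg complex (Definition \ref{def:HCE}).

\begin{maintheorem}[Hecke spectral sequence]
Let $M$ be a framed $n$-manifold and $X$ a spectrum, placed in weight $1$. Assume that every weight component of the Hecke Lie algebra
\[\fg(M;X)=E^\wedge_*\big(\Free^{\sL}(\Sigma^{n-1}X)^{M^+}\big)\]
is a finite free $E_*$-module. Then there is a strongly convergent weighted spectral sequence
\[\mathrm{E}^2_{s,t}\cong H_{s+1}\big(\HCE(\fg(M;X))\big)_{t-1}\ \Longrightarrow\ \bigoplus_{k\geq0}E^\wedge_{s+t}(B_k(M;X)).\]
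\end{maintheorem}

The spectral sequence comes from the skeletal filtration of Knudsen's bar construction, and the work lies in identifying its $\mathrm{E}^2$-page. The proof in \cite[\S\S2--4]{BHK} regards this page as a derived functor of indecomposables, and factors that functor using model structures on simplicial Lie algebras, Hecke modules and Hecke Lie algebras. Derived Lie indecomposables are then compared with $\Tor$ over the enveloping algebra by means of derivations. Finally, $\Tor$ is compared with the Chevalley--Eilenberg complex by means of the Poincar\'e--Birkhoff--Witt theorem and the homotopy invariance of symmetric and divided powers.

We replace these steps by one triple complex, with terms
\[\Gamma^j\big(\sigma\bA^r\,\bT^{q+1}\fg\big),\qquad j,r,q\geq0.\]
Here $\bA$ and $\bT$ are the free Hecke module and free Hecke Lie algebra monads, and $\Gamma^j$ is a divided power. An extra degeneracy in the $q$-direction collapses this complex onto $\HCE(\fg)$. An extra degeneracy in the $r$-direction collapses it onto a simplicial object of Chevalley--Eilenberg complexes of ordinary free Lie algebras. The only calculation left is the homology of a free Lie algebra. We do it by an induction on generators, which also shows that free Lie algebras are free as modules.

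\begin{remark}[Inputs]
We quote the theorems of Knudsen and Brantner (Theorems \ref{thm:knudsen} and \ref{thm:brantner}), the freeness of the modules of Hecke operations, and Nakayama's lemma for $L$-complete modules. All of these predate \cite{BHK}. The first three play the same role there, and Brantner's theorem is needed even to state the result. From \cite{BHK} we take only definitions and the construction of the spectral sequence, and we repeat both below.
\end{remark}

\begin{remark}[Earlier work]
Comparing a complex with a bar construction by testing it on free algebras is the method of acyclic models of Barr and Beck \cite{BB66}. It was applied to ungraded Lie algebras by Barr \cite{Bar96}, and by Ivanov, Pavutnitskiy, Romanovskii and Zaikovskii \cite{IPRZ}, whose ``computing complexes'' are the closest precedent for our Theorem \ref{thm:comparison}. In the latter paper, acyclicity on free algebras is imported from the theory of enveloping algebras.

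The homology of a free Lie algebra is of course classical. Our proof combines the elimination theorem of M.~Lazard \cite[Ch.~II, \S2, no.~9]{Bou} with a filtration of Hochschild--Serre type \cite{HS53}. What we contribute is the observation that these devices, applied directly to $\HCE$, suffice for the whole identification.

Zhang \cite{Zha} has adapted the approach of \cite{BHK} to mod $p$ homology and extended its factorisation of bar constructions. Chen and Zhang \cite{CZ} have shortened the application to the homology of configuration spaces of surfaces. We do not revisit the computations of \cite[\S\S6--7]{BHK} here.
\end{remark}

\subsection{Linear outline}
Section \ref{sec:prelim} fixes conventions, and Section \ref{sec:lie} computes the homology of free Lie algebras. Section \ref{sec:hecke} compares the Hecke Chevalley--Eilenberg complex with the bar construction. Section \ref{sec:top} deduces the main theorem.

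\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted modules}
Put $R=E_*$. This ring is torsion-free, is concentrated in even degrees, and contains $\frac12$. A \emph{module} is a $\mathbb{Z}$-graded $R$-module with a decomposition $V=\bigoplus_{w\geq0}V(w)$ into \emph{weights}, which add under tensor product. Elements are taken to be homogeneous in both degree and weight, and $|x|$ denotes the degree of $x$.

\begin{definition}[Small modules]
A module $V$ is \emph{small} if $V(0)=0$ and each $V(w)$ is finite free over $R$. An algebra is small if its underlying module is.
\end{definition}

A chain complex $C$ of modules has a further, homological degree. Koszul signs are governed by the sum of the two degrees, and $H_s(C)_t$ denotes the degree $t$ part of $H_s(C)$. We write $\sigma V$ for a copy of $V$ in homological degree $1$, so that $\sigma x$ has the opposite parity to $x$.

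\subsection{Simplicial objects}
We regard a simplicial module as a chain complex with differential $\sum(-1)^id_i$, and use two standard facts.

\begin{enumerate}
\item[(S1)] Let $Y_\bullet\to Y_{-1}$ be an augmented simplicial object of a category $\mathcal{C}$. Suppose it has an \emph{extra degeneracy}, meaning maps $s\colon Y_q\to Y_{q+1}$ for $q\geq-1$ such that either $d_0s=\id$ and $d_{i+1}s=sd_i$, or $d_{q+1}s=\id$ and $d_is=sd_i$, for $0\leq i\leq q$. Then $F(Y_\bullet)\to F(Y_{-1})$ is a quasi-isomorphism for \emph{every} functor $F$ from $\mathcal{C}$ to modules, additive or not. Indeed, the maps $\pm F(s)$ contract the augmented complex.
\item[(S2)] If a map of nonnegatively graded double or triple complexes is a quasi-isomorphism in one direction, for each value of the remaining indices, then it is a quasi-isomorphism on total complexes.
\end{enumerate}

Let $T$ be a monad with an augmentation $T\to\id$, and let $Y$ be a $T$-algebra. The \emph{bar construction} $\Barr_\bullet(\id,T,Y)$ has $q$-simplices $T^qY$. Its first face is the augmentation, its inner faces multiply adjacent copies of $T$, and its last face is induced by the action on $Y$.

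\section{Free Lie algebras and their homology}\label{sec:lie}

\subsection{The Chevalley--Eilenberg complex}
A \emph{Lie algebra} is a module $\fl$ with a map $[-,-]\colon\fl\otimes_R\fl\to\fl$ that satisfies graded antisymmetry, the graded Jacobi identity, and $[y,[y,y]]=0$. The last condition is automatic unless $p=3$. We write $\bL V$ for the free Lie algebra on a module $V$.

For a small module $V$, let $\Gamma(\sigma V)=\bigoplus_j\Gamma^j(\sigma V)$ be the free divided power algebra on $\sigma V$. Inside the free graded-commutative algebra $\Sym_R(\sigma V)\otimes\mathbb{Q}$, it is the $R$-span of the products
\[\gamma_{r_1}(\sigma a_1)\cdots\gamma_{r_m}(\sigma a_m)\,\sigma b_1\cdots\sigma b_n,\qquad\gamma_r(v)=v^r/r!,\]
with the $a_i$ odd and the $b_i$ even. It is free on the monomials in a basis of $V$, is functorial in $V$, and takes direct sums to tensor products.

\begin{definition}[Chevalley--Eilenberg, May \cite{CE48,May66}]
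For a small Lie algebra $\fl$, the complex $\CE(\fl)$ is $\Gamma(\sigma\fl)$ with the differential determined by
\begin{gather*}
d(\sigma x\,\sigma y)=(-1)^{|x|+1}\sigma[x,y],\\
d(v_1\cdots v_m)=\sum_{i<j}\pm\, d(v_iv_j)\,v_1\cdots\widehat{v_i}\cdots\widehat{v_j}\cdots v_m\qquad(v_i\in\sigma\fl),
\end{gather*}
where $\pm$ is the Koszul sign.\footnote{Expanding gives the formula of \cite[\S3.3]{BHK}, with the sign in the sum over pairs of even elements read as $(-1)^{i+j}$. Given the other signs, this one is forced by $d^2=0$.}
\end{definition}

In particular, $d\gamma_{r+2}(\sigma a)=\frac12\sigma[a,a]\,\gamma_r(\sigma a)$ for odd $a$. Since $\frac12\in R$, the differential does preserve $\Gamma(\sigma\fl)$.

\subsection{Eliminating a generator}
Let $V=Rx\oplus W$ be a small module, with $x$ one element of a basis and $W$ the span of the others. Let $t$ be a symbol with the same degree and weight as $x$, and put
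\[W'=\bigoplus_{i\geq0}t^iW,\qquad\fa=\bL(Rx),\qquad\fb=\bL W'.\]
The module $W'$ is small because $t$ has positive weight. The Lie algebra $\fa$ has basis $x$ if $x$ is even, and basis $x,[x,x]$ if $x$ is odd.

\begin{lemma}[Elimination]\label{lem:elim}
There is an isomorphism $\bL V\cong\fa\ltimes\fb$ extending the identity on $V$, where the action satisfies $[x,t^iw]=t^{i+1}w$ for $w\in W$.
\end{lemma}

\begin{proof}
Since $\fb$ is free, multiplication by $t$ extends to a derivation $D$ of $\fb$. Since $\fa$ is free, $x\mapsto D$ defines an action of $\fa$ on $\fb$. The semidirect product satisfies $[y,[y,y]]=0$, because the Jacobi identity makes this expression additive in $y$.

A Lie map $\fa\ltimes\fb\to\fl$ is a pair of Lie maps $f\colon\fa\to\fl$ and $g\colon\fb\to\fl$ with $g(Db)=[f(x),g(b)]$ for all $b\in\fb$. Both sides are derivations along $g$, so this needs checking only on $W'$. There it says that $g(t^iw)=(\ad f(x))^ig(w)$. Lie maps $\fa\ltimes\fb\to\fl$ therefore correspond to module maps $Rx\oplus W\to\fl$.
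\end{proof}

\begin{theorem}[Homology of free Lie algebras]\label{thm:free}
If $V$ is small, then so is $\bL V$, and the inclusion $R\oplus\sigma V\to\CE(\bL V)$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Fix $N$. We prove each claim in weights $\leq N$ by induction on
\[\nu(V)=(\rk V(1),\ldots,\rk V(N))\in\mathbb{N}^N,\]
where $\mathbb{N}^N$ is well-ordered lexicographically. If $\nu(V)=0$, there is nothing to prove. Otherwise, choose a basis element $x$ of weight $m\leq N$, and use the notation above. The modules $W'$ and $W$ agree in weights $\leq m$, so $\nu(W')<\nu(V)$. As $\bL V=\fa\oplus\fb$, the first claim follows by induction, for every $V$ and $N$.

For the second claim, consider the submodule
\[S=(R\oplus R\,\sigma x)\otimes(R\oplus\sigma W')\ \subset\ \Gamma(\sigma\fa)\otimes\Gamma(\sigma\fb)=\CE(\bL V).\]
It is a subcomplex, whose only nonzero differential is $\sigma x\,\sigma(t^iw)\mapsto\pm\sigma(t^{i+1}w)$. This maps $\sigma x\otimes\sigma W'$ isomorphically onto $\sigma(tW')$, so $R\oplus\sigma V\to S$ is a quasi-isomorphism.

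Now filter $S$ and $\CE(\bL V)$ by the weight of the second tensor factor. These filtrations are finite in each total weight. The terms of $d$ that bracket an element of $\fa$ with an element of $\fb$ strictly raise the weight of the second factor, and the other terms preserve it. On associated graded complexes, the inclusion of $S$ is thus the tensor product of the two inclusions
\[R\oplus R\,\sigma x\longrightarrow\CE(\fa),\qquad R\oplus\sigma W'\longrightarrow\CE(\fb).\]
The second is a quasi-isomorphism in weights $\leq N$ by induction, and remains one after tensoring with the free module $R\oplus R\,\sigma x$. The first is a chain homotopy equivalence. Indeed, it is an isomorphism if $x$ is even, and if $x$ is odd, its image has the contractible complement spanned by the pairs
\[\gamma_{r+2}(\sigma x)\ \longmapsto\ \tfrac12\sigma[x,x]\,\gamma_r(\sigma x),\qquad r\geq0.\]
Hence $S\to\CE(\bL V)$ is a quasi-isomorphism in weights $\leq N$.
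\end{proof}

\section{The Chevalley--Eilenberg complex of a Hecke Lie algebra}\label{sec:hecke}

\subsection{Hecke Lie algebras}
We recall the definitions of \cite[\S\S4.3--4.4]{Bra17}, in the unshifted grading of \cite[\S4.2]{BHK}. The \emph{Hecke operations} form abelian groups $\cH_i^j(w)$, for $i,j\in\mathbb{Z}$ and $w\geq1$, with an associative, unital and biadditive composition
\[\cH_j^k(w')\times\cH_i^j(w)\to\cH_i^k(ww').\]
The group $\cH_i^j(p^a)$ is an $\Ext^a$-group over Rezk's ring of power operations, and $\cH_i^j(w)=0$ if $w$ is not a power of $p$. We need only two properties of these groups. The second comes from Rezk's Koszulness theorem \cite{Rez12}; see \cite[\S1.4.1]{Bra17}.

\begin{enumerate}
\item[(H1)] The operations of weight $1$ are the scalars: $\cH_i^j(1)=R_{j-i}$.
\item[(H2)] For all $i$ and $w$, the graded $R$-module $\cH_i^*(w)$ is finite free, where scalars act by postcomposition.
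\end{enumerate}

Operations of weight $w>1$ will be called \emph{higher}. A \emph{Hecke module} is a module $V$ with an associative, unital and biadditive action $\cH_i^j(w)\times V(v)_i\to V(vw)_j$ extending that of the scalars.

The free Hecke module $\bA V$ on a module $V$ is generated by biadditive symbols $[\alpha|y]$, subject to $[\alpha\lambda|y]=[\alpha|\lambda y]$ for scalars $\lambda$. It splits as
\[\bA V=V\oplus\overline{\bA}V,\]
where $\overline{\bA}V$ is spanned by the symbols with $\alpha$ higher. The projection $\varepsilon\colon\bA V\to V$ is an augmentation of the monad $\bA$. The functor $\bA$ commutes with direct sums, and takes a free module on one generator of degree $i$ to $\bigoplus_w\cH_i^*(w)$. By (H2), it preserves small modules.

\begin{definition}[Hecke Lie algebras]
A \emph{Hecke Lie algebra} is a Hecke module with a Lie bracket on its underlying module, such that all values of higher operations are central. We write $\bT$ for the free Hecke Lie algebra monad on modules.
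\end{definition}

For a Lie algebra $\fl$, give $\bA\fl=\fl\oplus\overline{\bA}\fl$ the bracket that extends that of $\fl$ and makes $\overline{\bA}\fl$ central. Then $\bA\fl$ is a Hecke Lie algebra, and both $\varepsilon\colon\bA\fl\to\fl$ and the unit $\eta\colon\fl\to\bA\fl$ are Lie maps.

\begin{lemma}[Free Hecke Lie algebras]\label{lem:AL}
The functor $\bA$ is left adjoint to the forgetful functor from Hecke Lie algebras to Lie algebras. Consequently $\bT=\bA\bL$, and $\bT$ preserves small modules.
\end{lemma}

\begin{proof}
A Lie map from $\fl$ to a Hecke Lie algebra extends uniquely to a map of Hecke modules on $\bA\fl$. The extension sends $\overline{\bA}\fl$ into the centre, so it preserves brackets. The last claim follows from Theorem \ref{thm:free}.
\end{proof}

Thus $\bA$ is an augmented monad on Lie algebras, and we may form its bar construction in that category.

\begin{definition}[Hecke Chevalley--Eilenberg complex {\cite[\S4.4]{BHK}}]\label{def:HCE}
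The \emph{additive resolution} of a small Hecke Lie algebra $\fg$ is the simplicial Lie algebra $\AR(\fg)=\Barr_\bullet(\id,\bA,\fg)$. The complex $\HCE(\fg)$ is the total complex of $\CE(\AR(\fg))$. Its term in degree $s$ is $\bigoplus_{j+r=s}\Gamma^j(\sigma\bA^r\fg)$.
\end{definition}

Explicitly, the bracket on $\bA^r\fg$ restricts to that of $\fg$, and a symbol $[\alpha_1|\cdots|\alpha_r|y]$ is central as soon as some $\alpha_i$ is higher. This is the bracket used in \cite{BHK}.

\subsection{Comparison with the bar construction}
For a Hecke Lie algebra $\fh$, let $Q\fh$ be its quotient by the span of all brackets and all values of higher operations. Then $Q\bT V=V$, and the quotient maps $\bT V\to V$ form an augmentation of $\bT$.

For small $\fh$, there is a natural map
\[\rho\colon\HCE(\fh)\longrightarrow R\oplus\sigma Q\fh,\]
which projects onto the terms $R\oplus\sigma\fh$ with $r=0$ and $j\leq1$, and then passes to the quotient. It is a chain map for the zero differential on the target. Indeed, the differentials into $R$ vanish, and those into $\sigma\fh$ are given by brackets, from $(j,r)=(2,0)$, and by higher operations, from $(j,r)=(1,1)$.

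For a Hecke Lie algebra $\fg$, let $\bT^{\bullet+1}\fg\to\fg$ be its standard simplicial resolution by free Hecke Lie algebras. Applying $Q$ gives $Q\bT^{\bullet+1}\fg=\Barr_\bullet(\id,\bT,\fg)$.

\begin{theorem}[Comparison]\label{thm:comparison}
For every small Hecke Lie algebra $\fg$, the natural maps of total complexes
\[\HCE(\fg)\ \longleftarrow\ \HCE(\bT^{\bullet+1}\fg)\ \xrightarrow{\ \rho\ }\ R\oplus\sigma\Barr_\bullet(\id,\bT,\fg)\]
are quasi-isomorphisms. Here $R$ is regarded as a constant simplicial module.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:AL}, all modules $\bA^r\bT^{q+1}\fg$ are small. The middle term is the triple complex $\Gamma^j(\sigma\bA^r\bT^{q+1}\fg)$, and we treat its three directions in turn.

\emph{The $q$-direction.} The unit of $\bT$ gives $\bT^{\bullet+1}\fg\to\fg$ an extra degeneracy in the category of modules. For fixed $j$ and $r$, the functor $\Gamma^j(\sigma\bA^r(-))$ depends only on underlying modules. By (S1) and (S2), the left-hand map is a quasi-isomorphism.

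For the right-hand map, (S2) allows us to fix $q$. Put $V=\bT^q\fg$ and $\fl=\bL V$, so that $\bT^{q+1}\fg=\bA\fl$ as Hecke Lie algebras. The map $\rho$ factors as
\[\HCE(\bA\fl)\xrightarrow{\ \varepsilon\ }\CE(\fl)\longrightarrow R\oplus\sigma V.\]

\emph{The $r$-direction.} The augmented simplicial Lie algebra $\AR(\bA\fl)=\bA^{\bullet+1}\fl\xrightarrow{\varepsilon}\fl$ has the extra degeneracy $\bA^{r+1}\eta\colon\bA^{r+1}\fl\to\bA^{r+2}\fl$, for $r\geq-1$. By (S1) and (S2), the first factor is a quasi-isomorphism.

\emph{The $j$-direction.} The second factor is left inverse to the quasi-isomorphism of Theorem \ref{thm:free}, so it is a quasi-isomorphism as well.
\end{proof}

\begin{remark}[Projective modules]
Although we will not need this, Theorem \ref{thm:comparison} holds whenever the underlying module of $\fg$ is projective, which is the generality of \cite[\S4.4]{BHK}. For $V$ free of any rank, $\bL V$ and $\CE(\bL V)$ split according to the number of occurrences of each basis element. Each summand involves finitely many generators, to which we may assign weight $1$. Theorem \ref{thm:free} therefore holds with ``projective'' in place of ``small'', first for free $V$ and then for retracts. The rest of the proof is unchanged.
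\end{remark}

\section{The spectral sequence for labelled configuration spaces}\label{sec:top}

\subsection{Spectral Lie algebras}
Let $\cO$ be the spectral Lie operad \cite{Sal98,Chi05}, shifted so that the bracket has degree $0$. Its term $\cO(1)$ is the sphere spectrum. The associated monad
\[\sL Y=\bigoplus_{m\geq1}\cO(m)\otimes_{h\Sigma_m}Y^{\otimes m}\]
is augmented by projection onto the summand $m=1$. The same formula defines a monad $\sL_E$ on $K(h)$-local $E$-modules. The functor $L_{K(h)}(E\otimes-)$ intertwines the two monads, since it is symmetric monoidal and preserves colimits. All of this applies equally to weighted objects, that is, sequences $(Y(w))_{w\geq0}$ under Day convolution. For these we write $\pi_*Y=\bigoplus_w\pi_*Y(w)$.

We now state the two topological inputs. Below, $\fm$ is the maximal ideal of $E_0$.

\begin{theorem}[Knudsen {\cite[\S3.4]{Knu18}}]\label{thm:knudsen}
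Let $M$ be a framed $n$-manifold and $X$ a spectrum, placed in weight $1$. For every $k\geq1$, there is an equivalence
\[B_k(M;X)\simeq\Sigma\,\big|\Barr_\bullet\big(\id,\sL,\Free^{\sL}(\Sigma^{n-1}X)^{M^+}\big)\big|(k),\]
where the superscript denotes the cotensor in spectral Lie algebras.
\end{theorem}

\begin{theorem}[Brantner {\cite[Theorem 4.4.4]{Bra17}}]\label{thm:brantner}
Work without weights.
\begin{enumerate}
\item The homotopy groups of an $\sL_E$-algebra naturally form a Hecke Lie algebra. The bracket is induced by the structure map of arity $2$, and the operations of weight $w$ by the structure map of arity $w$.
\item For a flat $E$-module $N$, the resulting map $\bT\pi_*N\to\pi_*\sL_E(L_{K(h)}N)$ becomes an isomorphism after $\fm$-adic completion.
\end{enumerate}
\end{theorem}

For a weighted $K(h)$-local $E$-module $N$, put $N^{\mathrm{tot}}=L_{K(h)}\bigoplus_wN(w)$. This construction commutes with $\sL_E$, and each $N(w)$ is a retract of $N^{\mathrm{tot}}$. If $G$ is a weighted $\sL_E$-algebra, part (1) therefore makes $\pi_*G\subset\pi_*G^{\mathrm{tot}}$ a Hecke Lie algebra in our weighted sense.

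\begin{lemma}[Homotopy of the bar construction]\label{lem:bar}
Let $G$ be a weighted $\sL_E$-algebra such that $\pi_*G$ is small. There is a natural isomorphism of simplicial modules
\[\Barr_\bullet(\id,\bT,\pi_*G)\cong\pi_*\Barr_\bullet(\id,\sL_E,G).\]
\end{lemma}

\begin{proof}
For a weighted $K(h)$-local $E$-module $N$, let $\theta\colon\bT\pi_*N\to\pi_*\sL_EN$ be the map of Hecke Lie algebras that extends the unit. We claim that $\theta$ is an isomorphism if $\pi_*N$ is small. Its weight $k$ component $\theta(k)$ is a retract of the map in Theorem \ref{thm:brantner}(2) for the free $E$-module $\bigoplus_wN(w)$, so it is an isomorphism after completion. The source of $\theta(k)$ is finite free by Lemma \ref{lem:AL}, hence complete. Thus $\theta(k)$ is split injective, and its cokernel $P$ satisfies $P=\fm P$. The homotopy groups of a $K(h)$-local $E$-module are $L$-complete, and an $L$-complete module with $P=\fm P$ vanishes \cite[\S8 and Appendix A]{HS99}. This proves the claim.

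Since $\bT$ preserves small modules, iterating $\theta$ gives isomorphisms $\bT^q\pi_*G\cong\pi_*\sL_E^qG$. They commute with degeneracies because $\theta$ extends the unit.

Each face map is obtained by applying a power of $\sL_E$ to the structure map $\xi\colon\sL_EG'\to G'$ of an algebra $G'$. This algebra is trivial for the first face, free for the inner faces, and $G$ itself for the last. The composite $\xi_*\theta\colon\bT\pi_*G'\to\pi_*G'$ is a map of Hecke Lie algebras extending the identity, so it is the structure map of $\pi_*G'$. For trivial $G'$, the bracket and higher operations vanish by Theorem \ref{thm:brantner}(1), and this structure map is the augmentation of $\bT$. Hence the isomorphisms commute with faces too.
\end{proof}

\subsection{The $\mathrm{E}^2$-page}
We can now assemble the proof.

\begin{theorem}[Hecke spectral sequence]\label{thm:main}
Let $M$ be a framed $n$-manifold and $X$ a spectrum, placed in weight $1$. Assume that every weight component of
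$\fg(M;X)=E^\wedge_*\big(\Free^{\sL}(\Sigma^{n-1}X)^{M^+}\big)$
is a finite free $E_*$-module. Then there is a strongly convergent weighted spectral sequence
\[\mathrm{E}^2_{s,t}\cong H_{s+1}\big(\HCE(\fg(M;X))\big)_{t-1}\ \Longrightarrow\ \bigoplus_{k\geq0}E^\wedge_{s+t}(B_k(M;X)).\]
\end{theorem}

\begin{proof}
Put $F=\Free^{\sL}(\Sigma^{n-1}X)^{M^+}$ and $\fg=\fg(M;X)$. Cotensors are computed weightwise on underlying spectra, so $F$ is concentrated in positive weights and $\fg$ is small.

Fix $k\geq1$. By Theorem \ref{thm:knudsen}, the skeleta of $\Sigma\Barr_\bullet(\id,\sL,F)(k)$ filter $B_k(M;X)$. This filtration is finite. Indeed,
\[\sL^qF=\bigoplus_m\cO^{\circ q}(m)\otimes_{h\Sigma_m}F^{\otimes m},\]
and only the terms with $m\leq k$ contribute to weight $k$. The spectrum $\cO^{\circ q}(m)$ is a sum over chains $P_0\leq\cdots\leq P_q$ of partitions of $\{1,\ldots,m\}$ running from the discrete to the indiscrete one. Its degenerate part consists of the summands whose chains have a repetition. A strict chain has $q<m$, so the $q$th filtration quotient vanishes for $q\geq k$.

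Applying $E^\wedge_*$ to this finite filtration gives a spectral sequence converging strongly to $E^\wedge_*(B_k(M;X))$. Its second page is
\begin{align*}
\mathrm{E}^2_{s,t}(k)&=H_s\big(\pi_*\Barr_\bullet(\id,\sL_E,L_{K(h)}(E\otimes F))\big)_{t-1}(k)\\
&\cong H_s\big(\Barr_\bullet(\id,\bT,\fg)\big)_{t-1}(k)&&\text{by Lemma \ref{lem:bar},}\\
&\cong H_{s+1}\big(\HCE(\fg)\big)_{t-1}(k)&&\text{by Theorem \ref{thm:comparison}.}
\end{align*}

In weight $0$, the homology of $\HCE(\fg)$ is $E_*=E^\wedge_*(B_0(M;X))$, in homological degree $0$. There we take the spectral sequence concentrated on the line $s=-1$. Summing over $k$ completes the proof.
\end{proof}

\begin{remark}[Cohomology]
The complexes in Theorem \ref{thm:comparison} are bounded below and consist of free modules. The quasi-isomorphisms between them are therefore chain homotopy equivalences, and survive weightwise $R$-linear duality. Applying $E^*$ to the same finite filtration yields the cohomological spectral sequence of \cite[\S5.2]{BHK}, in the form
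\[\mathrm{E}_2^{s,t}\cong H^{s+1}\big(\HCE(\fg(M;X))^\vee\big)_{t+1}\ \Longrightarrow\ \bigoplus_{k\geq0}E^{s-t}(B_k(M;X)).\]
\end{remark}

\end{document}
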